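\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title{Spin curves, plane rotations and components with the expected codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Benzo's theorem, conjectured by Farkas, that for $g\geq\binom{r+2}{2}$ the locus $\mathcal{S}^r_g$ has a component of codimension $\binom{r+1}{2}$ in the moduli space of spin curves of genus $g$. To a product of $g-1$ plane rotations in $SO(r+1)$ we attach a stable curve of genus $g$ with a theta characteristic whose sections are the vectors fixed by the product. The expected codimension then appears as the dimension of $SO(r+1)$.
\end{abstract}

\section{Introduction}

A \emph{theta characteristic} on a smooth or nodal curve $X$ is a line bundle $L$ with an isomorphism $L^2\cong\omega_X$. Denote by $\mathcal{S}_g$ the moduli space of smooth curves of genus $g$ with a theta characteristic, and put
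$$\mathcal{S}^r_g=\left\{[C,L]\in\mathcal{S}_g : h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \pmod 2\right\}.$$
By a theorem of Harris \cite{HA}, no component of $\mathcal{S}^r_g$ has codimension larger than $\binom{r+1}{2}$, which is therefore called the \emph{expected codimension}.

Teixidor i Bigas \cite{TEI} determined the dimension of these loci for $r\leq 4$. Farkas \cite{FA} found components with the expected codimension for $r\leq 11$, $r\neq 10$ and $g$ large. He showed that such a component in genus $g$ yields one in genus $g+1$, and he conjectured the following statement, which was proved by Benzo \cite{BE1}.

\begin{teo}\label{main}
If $r\geq 1$ and $g\geq\binom{r+2}{2}$, then some irreducible component of $\mathcal{S}^r_g$ has codimension exactly $\binom{r+1}{2}$ in $\mathcal{S}_g$.
\end{teo}

Benzo argues by induction on $r$. He smooths the union of a half-canonical curve and an elliptic normal curve by a study of normal bundles, reads off the codimension from Nagaraj's description of the tangent space to $\mathcal{S}^r_g$, and then applies Farkas' induction on $g$. In \cite{BE2} he develops this method further and reaches the range $g\geq\lfloor (r^2+10r+1)/4\rfloor$, which we do not consider here. A simpler proof of Theorem \ref{main} was given by Haburcak and Teixidor i Bigas \cite{HT}. They encode a half-canonical limit linear series by a symmetric filling of a square. Their curve is a chain of elliptic curves with torsion conditions, in which for $r\geq 3$ two components have to be replaced by a curve of genus two.

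The aim of this paper is to reduce Theorem \ref{main} to the implicit function theorem. We glue $g-1$ projective lines, each carrying four points whose position is given by an angle. The resulting curve has a theta characteristic, which has $r+1$ sections precisely when
\begin{equation}\label{relation}
R_1R_2\cdots R_{g-1}=I \quad\text{in } SO(r+1),
\end{equation}
where $R_k$ rotates a coordinate plane through the $k$-th angle. Equation (\ref{relation}) imposes $\binom{r+1}{2}$ independent conditions on the angles, and Harris' bound then forces the curve to smooth into a component with the expected codimension. All pairs $(r,g)$ are treated at once. The proof needs no induction, normal bundles, Gaussian maps or limit linear series. Its only ingredients from the theory of moduli are the Kuranishi family of a stable curve and Harris' bound.

The same curves also give the additional information contained in \cite[Theorem 3.3]{BE1}, which plays no part in our proof of Theorem \ref{main}.

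\begin{teo}\label{extra}
If $r\geq 2$ and $g=\binom{r+2}{2}$, the component can be chosen so that, at its general point $[C,L]$, the series $|L|$ embeds $C$ in $\mathbb{P}^r$ and the normal bundle satisfies $H^1(N_C)=0$.
\end{teo}

Several ideas are borrowed. Smoothing by a dimension count is the principle of Eisenbud and Harris \cite{EH}, and Farkas already combined it with Harris' bound in \cite[Proposition 2.4]{FA}. Theta characteristics on nodal curves are described by gluing in \cite{HA} and \cite{COR}. Our curves are four-valent analogues of the graph curves of Bayer and Eisenbud \cite{BAE}. The use of plane rotations as coordinates on the orthogonal group goes back to Euler and Hurwitz, and four-valent graphs with a rotation at each vertex are used to parameterize orthogonal Grassmannians in \cite{HW} (see also \cite{GP}). What we add is the translation of Farkas' conjecture into equation (\ref{relation}).

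The ground field is $\mathbb{C}$, and local arguments take place in the analytic topology. Throughout,
$$c=\binom{r+1}{2}=\dim SO(r+1,\mathbb{C}).$$

\section{Preliminary results}

The material in this section is standard. We begin with Harris' bound, and we recall its proof, based on Mumford's construction \cite{MU}, to make clear that it applies to nodal curves over an analytic base.

\begin{prop}[{\cite[Theorem 1.10]{HA}}]\label{harris}
Let $\mathcal{X}\to B$ be a family of stable curves over a complex manifold, and let $\mathcal{L}$ be a line bundle with $\mathcal{L}^2\cong\omega_{\mathcal{X}/B}$. Then every component of $\{b\in B: h^0(\mathcal{L}_b)=r+1\}$ has codimension at most $c$ in $B$.
\end{prop}

\begin{proof}
Locally on $B$, take a sum $D$ of $d$ disjoint sections avoiding the nodes, such that $H^0(\mathcal{L}_b(-D))=H^1(\mathcal{L}_b(D))=0$. The $2d$-dimensional space $H^0(\mathcal{L}_b(D)/\mathcal{L}_b(-D))$ carries the nondegenerate quadratic form $s\mapsto\sum_{p\in D}\operatorname{Res}_p s^2$. The subspaces $H^0(\mathcal{L}_b(D))$ and $H^0(\mathcal{L}_b/\mathcal{L}_b(-D))$ are maximal isotropic, and their intersection is $H^0(\mathcal{L}_b)$. Local coordinates along $D$ make the quadratic space and the second subspace constant. The first subspace then defines a holomorphic map from $B$ to the manifold of maximal isotropic subspaces of $\mathbb{C}^{2d}$, which has dimension $\binom d2$. Those meeting a fixed one in dimension $r+1$ form a submanifold of dimension $(r+1)(d-r-1)+\binom{d-r-1}{2}=\binom d2-c$, and our locus is its preimage.
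\end{proof}

Let $X$ be a stable curve of genus $g$ with $\delta$ nodes, and let $\mathcal{X}\to(B,0)$ be its Kuranishi family, whose base we shrink whenever necessary. We use the following facts \cite[Chapter XI]{ACG}. The base is smooth of dimension $3g-3$, and the family is a Kuranishi family for each of its fibres. There are functions $t_1,\dots,t_\delta$, part of a coordinate system on $B$, such that the singular fibres are those over $\{t_1\cdots t_\delta=0\}$. Finally,
$$T=\{t_1=\dots=t_\delta=0\}$$
is the Kuranishi space of the normalization of $X$, pointed by the preimages of the nodes.

A theta characteristic $L$ on $X$ extends uniquely to any small deformation of $X$. Indeed, choose local generators of $L$ and extend their squares to generators of the relative dualizing sheaf. Near $X$, the transition functions of the latter have unique square roots extending the transition functions of $L$, and by uniqueness these roots form a cocycle. In particular $L$ extends to a line bundle $\mathcal{L}$ on $\mathcal{X}$ with $\mathcal{L}^2\cong\omega_{\mathcal{X}/B}$. Near a point with smooth fibre, the map $b\mapsto[\mathcal{X}_b,\mathcal{L}_b]$ is the quotient by a finite group onto an open subset of $\mathcal{S}_g$ (see \cite{COR}).

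\begin{lem}\label{smoothing}
Suppose that $h^0(L)=r+1$, and put $Z=\{b\in B: h^0(\mathcal{L}_b)=r+1\}$. If $Z\cap T$ has codimension $c$ in $T$ at $0$, then every component of the germ $(Z,0)$ has dimension $3g-3-c$ and has smooth general fibre. In particular, $\mathcal{S}^r_g$ has a component of codimension $c$.
\end{lem}

\begin{proof}
By semicontinuity we may assume that $h^0(\mathcal{L}_b)\leq r+1$ on $B$. Then $Z$ is closed, and over the locus of smooth fibres it is the preimage of $\mathcal{S}^r_g$. Let $W$ be a component of $(Z,0)$, and let $e\leq\delta$ be the number of functions $t_\nu$ that do not vanish identically on $W$. As $W\cap T$ is cut out in $W$ by $e$ equations, Proposition \ref{harris} gives
$$3g-3-c\ \leq\ \dim W\ \leq\ \dim(W\cap T)+e\ \leq\ (3g-3-\delta-c)+e.$$
Hence $e=\delta$ and $\dim W=3g-3-c$. Thus $Z$ has points $b$ with smooth fibre arbitrarily close to $0$, and $\mathcal{S}^r_g$ has dimension $3g-3-c$ at $[\mathcal{X}_b,\mathcal{L}_b]$.
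\end{proof}

\section{The main result}

Put $m=g-1$, so that the hypothesis $g\geq\binom{r+2}{2}$ reads $m\geq r+c$.

Let $e_0,\dots,e_r$ be the standard basis of $\mathbb{C}^{r+1}$. For $i<j$ let $E_{ij}$ be the matrix sending $e_i$ to $e_j$, $e_j$ to $-e_i$, and the other basis vectors to zero. These $c$ matrices form a basis of the Lie algebra $\mathfrak{so}(r+1)$, and
\begin{equation}\label{bracket}
[E_{0i},E_{0j}]=E_{ij}\qquad(1\leq i<j\leq r).
\end{equation}
Let $\sigma_1,\dots,\sigma_m$ be the following list of pairs of indices, in three blocks, the last of which may be empty:
$$\underbrace{01,\dots,0r}_{r\text{ pairs}},\qquad
\underbrace{01,\dots,0r,\ 12,13,\dots,(r-1)r}_{\text{all $c$ pairs}},\qquad
\underbrace{01,\dots,01}_{m-r-c\text{ pairs}}.$$
For $\theta\in\mathbb{C}^m$ define
$$R_k=\exp(\theta_kE_{\sigma_k}),\qquad R(\theta)=R_1R_2\cdots R_m\in SO(r+1,\mathbb{C}).$$
We need two lemmas. The first solves equation (\ref{relation}), and the second turns its solutions into curves.

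\begin{lem}\label{rotations}
Near $0$, the set $Y=\{\theta\in\mathbb{C}^m: R(\theta)=I\}$ is a submanifold of codimension $c$. It contains points arbitrarily close to $0$ with all coordinates nonzero.
\end{lem}

\begin{proof}
Write $\varphi_{ij}$ for the angles of the middle block. At $0$ we have $\partial R/\partial\varphi_{ij}=E_{ij}$. By the implicit function theorem, $Y$ is near $0$ a graph, on which the $\varphi_{ij}$ are holomorphic functions of the other $m-c$ angles. It suffices to show that none of these functions is identically zero.

Set the angles of the first block equal to $t$ and those of the last block equal to $0$, and expand the equation $\log R=0$ by means of
$$\log\left(e^{A_1}\cdots e^{A_m}\right)=\sum_kA_k+\frac12\sum_{k<l}[A_k,A_l]+(\text{terms of order}\geq3).$$
The linear terms give $\varphi_{0j}=-t+O(t^2)$, and $\varphi_{ij}=O(t^2)$ for $i\geq1$. So, modulo $t^3$, only the first $2r$ factors contribute to the sum of commutators, which equals
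$$t^2\sum_{1\leq i<j}[E_{0i},E_{0j}]-t^2\sum_{i,j\geq1}[E_{0i},E_{0j}]+t^2\sum_{1\leq i<j}[E_{0i},E_{0j}]=2t^2\sum_{1\leq i<j}E_{ij}$$
by antisymmetry and (\ref{bracket}). Taking the coefficient of $E_{ij}$ in $\log R$, we find $\varphi_{ij}=-t^2+O(t^3)$ for $i\geq1$.
\end{proof}

Now let $\theta\in\mathbb{C}^m$ satisfy $\sin\theta_k\cos\theta_k\neq0$ for all $k$. For each $k$, with $\sigma_k=ij$, take a copy $X_k$ of $\mathbb{P}^1$ with homogeneous coordinates $(u,v)$. Mark on it the four distinct points represented by the vectors
\begin{align*}
a_{k,i}&=(1,0), & b_{k,i}&=(\cos\theta_k,\ \sin\theta_k),\\
a_{k,j}&=(0,1), & b_{k,j}&=(-\sin\theta_k,\ \cos\theta_k).
\end{align*}
For every $k$ and each of the two indices $h\in\sigma_k$, glue $b_{k,h}$ to $a_{l,h}$, where $\sigma_l$ is the next pair after $\sigma_k$, in cyclic order, that contains $h$. Call the resulting nodal curve $X_\theta$.

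Evaluation of linear forms at the chosen vectors trivializes the fibres of $\mathcal{O}_{X_k}(1)$ at the marked points. Gluing the bundles $\mathcal{O}_{X_k}(1)$ by these trivializations, we obtain a line bundle $L_\theta$ on $X_\theta$.

\begin{lem}\label{curves}
The curve $X_\theta$ is stable of genus $g$, the bundle $L_\theta$ is a theta characteristic, and, writing $x$ for a row vector,
$$H^0(L_\theta)\cong\{x\in\mathbb{C}^{r+1}: xR(\theta)=x\}.$$
\end{lem}

\begin{proof}
For each $h$, the lines $X_k$ with $h\in\sigma_k$ form a cycle. Any two of these cycles share a line, because every pair occurs in the list. So $X_\theta$ is connected. It has $m$ rational components, each with four special points, and $2m$ nodes. Hence it is stable of genus $2m-m+1=g$.

On $X_k$, with $\sigma_k=ij$, let $u'=u\cos\theta_k+v\sin\theta_k$ and $v'=-u\sin\theta_k+v\cos\theta_k$. For a local section $q$ of $\mathcal{O}_{X_k}(2)$, the rule
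$$q\ \longmapsto\ \sin\theta_k\cos\theta_k\cdot q\cdot\frac{v\,du-u\,dv}{u\,v\,u'\,v'}$$
identifies $\mathcal{O}_{X_k}(2)$ with the sheaf of differentials having at most simple poles at the four marked points. Using $v\,du-u\,dv=v'du'-u'dv'$, one finds that the residues at these points are
$$q(a_{k,i}),\qquad q(a_{k,j}),\qquad -q(b_{k,i}),\qquad -q(b_{k,j}).$$
Every node joins a point $a$ to a point $b$, so equal values correspond to opposite residues. Thus $L_\theta^2\cong\omega_{X_\theta}$.

A section of $L_\theta$ is a collection of linear forms $\ell_1,\dots,\ell_m$ whose values agree at the nodes. Given one, define row vectors $x^{(0)},\dots,x^{(m)}$ by $x^{(k)}_h=\ell_l(b_{l,h})$, where $l$ is the first of $k,k-1,k-2,\dots$ (modulo $m$) with $h\in\sigma_l$. Then $x^{(0)}=x^{(m)}$. If $\sigma_k=ij$, agreement at $a_{k,i}$ and $a_{k,j}$ says that
\begin{equation}\label{forms}
\ell_k=x_i^{(k-1)}u+x_j^{(k-1)}v.
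\end{equation}
Evaluating this form at $b_{k,i}$ and $b_{k,j}$ gives $x^{(k)}=x^{(k-1)}R_k$, since the other coordinates do not change. So the section is determined by $x=x^{(0)}$, and $xR(\theta)=x$. Conversely, if $xR(\theta)=x$, then (\ref{forms}) with $x^{(k)}=xR_1\cdots R_k$ defines a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{rotations}, choose a small $\theta^0\in Y$ with all coordinates nonzero. By Lemma \ref{curves}, $X=X_{\theta^0}$ is a stable curve of genus $g$ and $L=L_{\theta^0}$ is a theta characteristic with $h^0(L)=r+1$.

In the notation of Section 2, the cross-ratios of the $m$ four-pointed lines are local coordinates on $T$. The marked points of $X_k$ are $v/u=0,\infty,\tan\theta_k,-\cot\theta_k$. Their cross-ratio is $-\tan^2\theta_k$, which has nonzero derivative at $\theta^0_k$. Hence the family $X_\theta$ identifies a neighbourhood of $\theta^0$ in $\mathbb{C}^m$ with $T$. The theta characteristics $L_\theta$ vary holomorphically, so by uniqueness of the extension they agree with $\mathcal{L}$ over $T$.

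By Lemma \ref{curves}, $h^0(L_\theta)=r+1$ if and only if $R(\theta)=I$. So $Z\cap T$ is the germ of $Y$ at $\theta^0$, which has codimension $c$ in $T$. Lemma \ref{smoothing} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
Keep the notation of the previous proof. By (\ref{forms}), the series $|L|$ is base point free and maps $X_k$ isomorphically onto the line of $\mathbb{P}^r$ given by the plane
$$P_k=R_1\cdots R_{k-1}\langle e_i,e_j\rangle,\qquad \sigma_k=ij.$$
A bilinear form that restricts to zero on every coordinate plane is zero. This is an open condition on a finite collection of planes, so it holds for $P_1,\dots,P_m$ if $\theta^0$ is small enough. For symmetric forms, it says that the multiplication map $\mu:\operatorname{Sym}^2H^0(L)\to H^0(\omega_X)$ is injective. For alternating forms, it says that the Gaussian map $\Psi:s\wedge s'\mapsto s\,ds'-s'\,ds$, evaluated at one smooth point of each $X_k$, is injective on $\wedge^2H^0(L)$.

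The spaces $H^0(\mathcal{L}_b)$ have constant dimension on the reduced space $Z$, so they form a vector bundle on it. Therefore, for $b\in Z$ near $0$ with $C=\mathcal{X}_b$ smooth, the series $|\mathcal{L}_b|$ defines a morphism $f:C\to\mathbb{P}^r$, and the maps $\mu$ and $\Psi$ of $\mathcal{L}_b$ are injective.

As $g=\binom{r+2}{2}$, the map $\mu$ is bijective, so the canonical map of $C$ is $f$ followed by the quadratic Veronese embedding. If $C$ were hyperelliptic, $f(C)$ would be a smooth rational curve, linearly normal because $|\mathcal{L}_b|$ is complete. Since $r\geq2$, it would lie on a quadric, contrary to the injectivity of $\mu$. Hence the canonical map is an embedding, and so is $f$. Serre duality and the conormal and Euler sequences (see \cite[Section 3]{FA}) now give
$$H^1(N_C)^\vee\cong H^0(N_C^\vee(2))\cong\ker\mu\oplus\ker\Psi=0.$$
These properties are open, so they hold at the general point of a component of $\mathcal{S}^r_g$ through $[C,\mathcal{L}_b]$. By Lemma \ref{smoothing}, such a component has codimension $c$.
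\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba, P. A. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{BAE} D. Bayer, D. Eisenbud, \emph{Graph curves}, Adv. Math. 86 (1991), 1--40.

\bibitem{BE1} L. Benzo, \emph{Components of moduli spaces of spin curves with the expected codimension}, arXiv:1307.6954.

\bibitem{BE2} L. Benzo, \emph{Components of moduli spaces of spin curves with the expected codimension II}, arXiv:1502.05262.

\bibitem{COR} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem{EH} D. Eisenbud, J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem{FA} G. Farkas, \emph{Gaussian maps, Gieseker--Petri loci and large theta-characteristics}, J. Reine Angew. Math. 581 (2005), 151--173.

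\bibitem{GP} P. Galashin, P. Pylyavskyy, \emph{Ising model and the positive orthogonal Grassmannian}, arXiv:1807.03282.

\bibitem{HT} R. Haburcak, M. Teixidor i Bigas, \emph{Some reducible and irreducible Brill--Noether loci}, arXiv:2503.16255.

\bibitem{HA} J. Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982), 611--638.

\bibitem{HW} Y.-t. Huang, C. Wen, \emph{ABJM amplitudes and the positive orthogonal Grassmannian}, arXiv:1309.3252.

\bibitem{MU} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{TEI} M. Teixidor i Bigas, \emph{Half-canonical series on algebraic curves}, Trans. Amer. Math. Soc. 302 (1987), 99--115.

\end{thebibliography}
\end{document}
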